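# Hyperelliptic and trigonal Fano threefolds via two trinomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorems of Przyjalkowski, Cheltsov and Shramov that Fano threefolds with canonical Gorenstein singularities form 47 hyperelliptic and 69 trigonal families. The 110 families attached to scrolls over a line are realized by two trinomial equations. One estimate for logarithmic forms shows that all these examples have canonical singularities.

## § 1. Introduction

Let $X$ be a complex *Fano threefold*. In this paper this means a normal projective threefold with canonical Gorenstein singularities and ample divisor $-K_X$. Write $-K_X^3=2g-2$, and assume that $|-K_X|$ is free, so that it defines a morphism $\varphi$. There are three possibilities.

1) The morphism $\varphi$ is not an embedding. Then $X$ is called *hyperelliptic*.

2) It is an embedding, but the ideal of $\varphi(X)$ is not generated by quadrics. Then $X$ is called *trigonal*.

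3) It is an embedding, and the ideal of $\varphi(X)$ is generated by quadrics.

Przyjalkowski, Cheltsov and Shramov classified the first two kinds in [10, Theorems 1.5 and 1.6]. We reprove both theorems, including the existence of every family. They appear below as Theorems 1.1 and 1.2. Section 2 collects the classical results we use and proves three lemmas. The two theorems are proved in §§ 3 and 4.

The smooth case is due to Iskovskikh [7]. His method attaches to $X$ a variety of minimal degree, usually a scroll, and bounds the type of the scroll. Prokhorov [9, § 4] indicated how to extend it to singular hyperelliptic threefolds, and the full classification was carried out in [10]. Later, Ciliberto [4] studied the rationality of trigonal threefolds through their scrolls without using the list. The paper [1] takes the list from [10] and studies K-stability, giving explicit members of eight hyperelliptic families.

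Most of the proof in [10] concerns existence. The singularities of a general member are determined in tables with 110 rows. Bertini theorems for singularities of pairs and inversion of adjunction then give the global statement. Remarks 3.12 and 4.19 of [10] point out that the tables can be shortened by using the description of del Pezzo surfaces of degree 2 and 3 with a non-Du Val point. The passage to a smooth ambient variety in [10] also uses the theory of hyperelliptic K3 surfaces and crepant blow ups of curves of compound Du Val points. None of these tools is needed below.

For integers $d_1\ge\dots\ge d_k\ge0$, put
$$\mathbb F(d_1,\dots,d_k)=\operatorname{Proj}\Bigl(\bigoplus\mathcal O_{\mathbb P^1}(d_i)\Bigr),\qquad d=d_1+\dots+d_k.$$
Let $M$ be the tautological class and $L$ the class of a fibre. A *weak Fano threefold* is defined like a Fano threefold, except that its anticanonical divisor need only be nef and big.

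**Theorem 1.1.** *Every hyperelliptic Fano threefold $X$ belongs to one of the following 47 families, and each family occurs.*

*$(H_1)$ Sextics in $\mathbb P(1^3,2,3)$, with $-K_X^3=8$.*

*$(H_2)$ Sextics in $\mathbb P(1^4,3)$, with $-K_X^3=2$.*

*$(H_3)$ Complete intersections of a quadric cone and a quartic in $\mathbb P(1^5,2)$, with $-K_X^3=4$.*

*$(H_4)$–$(H_{47})$ Anticanonical models of weak Fano double covers of $\mathbb F(d_1,d_2,d_3)$ with branch divisor in $|4M+(4-2d)L|$. Here $-K_X^3=2d$, and the triple satisfies*
$$d\ge3,\qquad \alpha:=4-d_1+d_2-2d_3\ge0,\qquad \beta:=4+d_1-2d_2-d_3\ge0. \tag{1.1}$$
*There are 44 such triples. The following table gives the values of $d_1$.*

| | $d_2=0$ | 1 | 2 | 3 | 4 | 5 | 6 | 7 | 8 |
|---|---|---|---|---|---|---|---|---|---|
| $d_3=0$ | 3–4 | 2–5 | 2–6 | 3–7 | 4–8 | 6–9 | 8–10 | 10–11 | 12 |
| $d_3=1$ | | 1–3 | 2–4 | 3–5 | 5–6 | 7 | | | |
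| $d_3=2$ | | | 2 | | | | | | |

**Theorem 1.2.** *Every trigonal Fano threefold $X$ belongs to one of the following 69 families, and each family occurs.*

*$(T_1)$ Quartics in $\mathbb P^4$, with $-K_X^3=4$.*

*$(T_2)$ Complete intersections of a quadric and a cubic in $\mathbb P^5$, with $-K_X^3=6$.*

*$(T_3)$ Anticanonical images of weak Fano divisors of class $2M+F$ in $\operatorname{Proj}(\mathcal O_{\mathbb P^2}(2)\oplus\mathcal O_{\mathbb P^2}^{\oplus2})$, with $-K_X^3=10$. Here $M$ is the tautological class and $F$ is the pull-back of a line.*

*$(T_4)$–$(T_{69})$ Anticanonical images of weak Fano divisors of class $3M+(2-d)L$ in $\mathbb F(d_1,d_2,d_3,d_4)$. Here $-K_X^3=2d+2$, and the quadruple satisfies $d\ge3$ and*
$$\begin{aligned}\alpha&:=2-d_1+2d_2-d_3-d_4\ge0,\\ \beta&:=2-d_2+d_3-d_4\ge0,\\ \gamma&:=2+d_1-d_2-d_3\ge0.\end{aligned} \tag{1.2}$$
*There are 66 such quadruples. The following table gives the values of $d_1$.*

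| $d_4$ | $d_2-d_3$ | $d_3=0$ | 1 | 2 | 3 | 4 | 5 | 6 |
|---|---|---|---|---|---|---|---|---|
| 0 | 0 | | 1–3 | 2–4 | 4–5 | 6 | | |
| 0 | 1 | 2–4 | 2–5 | 3–6 | 5–7 | 7–8 | 9 | |
| 0 | 2 | 2–6 | 3–7 | 4–8 | 6–9 | 8–10 | 10–11 | 12 |
| 1 | 0 | | 1–2 | 2–3 | 4 | | | |
| 1 | 1 | | 2–4 | 3–5 | 5–6 | 7 | | |
| 2 | 0 | | | 2 | | | | |

Ordering the triples and quadruples lexicographically gives the numbering of [10].

*Remark 1.3.* The inequalities (1.1) and (1.2), and the reasons they are necessary, come from [10]. Our main observation is that they allow one to write down the equations
$$w^2=a\,x_1x_2^3+b\,x_1^3x_3,\qquad\qquad a\,x_2^3+b\,x_1x_3^2+c\,x_1^2x_4=0,$$
where $a,b,c$ are forms on $\mathbb P^1$ of degrees $\alpha,\beta,\gamma$. If the zeros of these forms are simple and distinct, the resulting threefolds always have canonical singularities. For constant coefficients these are the familiar equations of the degree 2 del Pezzo surface with an $\mathbb E_7$ point and of the cubic surface with an $\mathbb E_6$ point (for the latter, see [3]).

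*Remark 1.4.* The two equations are linear in $x_3$ and $x_4$ respectively, so they give an explicit rational member of each of the 110 families. We do not treat the further rationality results of [10, § 5].

## § 2. Preliminaries

We use the following standard facts (see [8]). Canonical singularities are Cohen–Macaulay, and they are inherited by a general member of a free linear system. On a Fano threefold, $H^i(X,-mK_X)=0$ for $i>0$ and $m\ge0$, by Kawamata–Viehweg vanishing.

Also, the *cones* $f_3(x,y,z)=0$ and $w^2=f_4(x,y)$, where $f_i$ is a form of degree $i$, do not have canonical singularities. Indeed, if such a cone is normal, then blowing up its vertex with weights $(1,1,1)$, respectively $(2,1,1)$, produces a curve of discrepancy $-1$.

**Proposition 2.1** ([13, Chapter 2]). *Let $U=\mathbb F(d_1,\dots,d_k)$ with $d>0$. Then $\operatorname{Pic}U=\mathbb ZM\oplus\mathbb ZL$ and*
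$$K_U\sim-kM+(d-2)L,\qquad M^k=d,\qquad M^{k-1}L=1,\qquad L^2=0.$$
*Sections of $aM+bL$ are forms of degree $a$ in the fibre coordinates $x_1,\dots,x_k$. The coefficient of $x_{i_1}\cdots x_{i_a}$ is a form in $t_0,t_1$ of degree $b+d_{i_1}+\dots+d_{i_a}$, and is zero if this number is negative. In particular, $\{x_i=0\}\sim M-d_iL$ and $h^0(M)=d+k$.*

*The system $|M|$ is free. It defines a birational morphism $\rho$ onto a variety of degree $d$, which is an isomorphism away from the locus $\{x_i=0\text{ for all }i\text{ with }d_i>0\}$.*

Note that the degree of a coefficient cannot increase when one of the indices $i_1,\dots,i_a$ increases.

**Theorem 2.2** (del Pezzo, Bertini; see [5]). *Let $Y\subset\mathbb P^n$ be an irreducible non-degenerate variety with $\deg Y=\operatorname{codim}Y+1\ge3$. Then $Y$ is normal. It is either $\rho(\mathbb F(d_1,\dots,d_k))$ with $k=\dim Y$ and $d=\deg Y$, or the Veronese surface, or a cone over the Veronese surface.*

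**Theorem 2.3** (Noether, Enriques, Babbage, Petri; see [2, Chapter III], [14]). *Let $C$ be a smooth non-hyperelliptic curve of genus $g\ge3$. Its canonical ring is generated in degree 1. Its canonical ideal is generated by a quartic if $g=3$, and by a quadric and a cubic if $g=4$. If $g\ge5$ and the ideal is not generated by quadrics, then the quadrics containing $C$ meet in an irreducible surface of degree $g-2$.*

For a hyperelliptic curve we have $K_C\sim(g-1)g^1_2$ and
$$\bigoplus_m H^0(mg^1_2)=\mathbb C[u,v,w]/(w^2-f_{2g+2}(u,v)),\qquad \deg w=g+1.$$
So the canonical ring is that of a sextic in $\mathbb P(1,1,3)$ if $g=2$. If $g=3$, it is that of a complete intersection of a quadric cone and a quartic in $\mathbb P(1^3,2)$.

**Theorem 2.4** (conductor formula; see [12, § 2]). *Let $Z$ be a prime divisor in a smooth variety, and let $Z'\to Z$ be its normalization. There is an effective Weil divisor $\Gamma$ on $Z'$ such that every local generator of $\omega_Z$, viewed as a rational form on $Z'$, has divisor $-\Gamma$. Moreover, $\Gamma=0$ if and only if $Z$ is normal.*

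The next two lemmas are standard (compare [7]). We include proofs to cover the singular case.

**Lemma 2.5.** *Let $X$ be a Fano threefold with $|-K_X|$ free, and put $R=\bigoplus_m H^0(X,-mK_X)$. Let $C=\{s_1=s_2=0\}$, where $s_1,s_2\in R_1$ are general.*

*1) The curve $C$ is smooth and connected of genus $g\ge 2$, with canonical ring $R/(s_1,s_2)$. In particular, $h^0(-K_X)=g+2$.*

*2) Any homogeneous presentation of this canonical ring lifts to a presentation of $R$, with the two additional generators $s_1,s_2$ and relations of the same degrees.*

*3) If $C$ is not hyperelliptic, then $\varphi$ is an embedding. Otherwise $\varphi$ is finite of degree 2 onto a threefold of degree $g-1$ in $\mathbb P^{g+1}$.*

*Proof.* Since $\dim\operatorname{Sing}X\le1$, the curve $C$ is smooth by Bertini's theorem. Adjunction gives $K_C\sim-K_X|_C$.

Vanishing and Serre duality give $H^1(X,mK_X)=H^2(X,mK_X)=0$ for all $m\in\mathbb Z$. Hence $H^1(S,mK_X|_S)=0$ for $S=\{s_1=0\}$. The restriction sequences for $C\subset S\subset X$ now show that $s_1,s_2$ is a regular sequence in $R$ with quotient $\bigoplus_m H^0(C,mK_C)$. This proves 1).

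Lift the generators and add $s_1,s_2$. By the graded Nakayama lemma, $R=P/I$, where $P$ is the polynomial ring on these elements. Regularity of $s_1,s_2$ gives $I\cap(s_1,s_2)=(s_1,s_2)I$. So $I/(s_1,s_2)I$ is the ideal of relations for $C$, and Nakayama's lemma gives 2).

If $C$ is not hyperelliptic, then $R$ is generated in degree 1 by Theorem 2.3, so $\varphi$ is an embedding. In any case $\varphi$ is finite, and $C$ is the preimage of a general linear subspace of codimension 2. Thus $\deg\varphi$ equals the degree of the canonical map of $C$. This proves 3). ∎

**Lemma 2.6.** *Let $V$ be a weak Fano threefold with $|-K_V|$ free. Its anticanonical model $X$ is a Fano threefold with $|-K_X|$ free. The natural morphism $h\colon V\to X$ is birational, and $|-K_V|=h^*|-K_X|$.*

*Proof.* Let $V\xrightarrow{h}X\to\mathbb P^n$ be the Stein factorization of the anticanonical morphism, and let $A$ be the pull-back of a hyperplane to $X$. Then $h$ is birational, $A$ is ample and free, and we may take $K_V=-h^*A$. Hence $K_X=h_*K_V=-A$ and $K_V=h^*K_X$. So $X$ has canonical Gorenstein singularities. The other assertions follow from $h_*\mathcal O_V=\mathcal O_X$. ∎

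The following lemma replaces the case-by-case study of singularities. It is a variant of the Newton polyhedron criterion (see [11, § 4], [6]), and it has a direct proof.

**Lemma 2.7.** *Let $m_1,m_2,m_3$ be monomials in $x_1,\dots,x_4$ with linearly independent exponent vectors. Suppose that there are positive integers $k_1,k_2,k_3,N$ such that*
$$m_1^{k_1}m_2^{k_2}m_3^{k_3}\ \text{ divides }\ (x_1x_2x_3x_4)^N,\qquad k:=k_1+k_2+k_3>N.$$
*Let $a_1,a_2,a_3\in\mathbb C[t]$ be non-zero polynomials with square-free product, and suppose that $f=a_1m_1+a_2m_2+a_3m_3$ is irreducible. Then $Z=\{f=0\}\subset\mathbb C^5$ is normal and has canonical singularities.*

*Proof.* The sheaf $\omega_Z$ is generated by the residue form $\omega$, which satisfies
$$\frac{\partial f}{\partial x_j}\,\omega=\pm\,dt\wedge\bigwedge_{l\ne j}dx_l,\qquad j=1,\dots,4.$$
Let $E$ be any prime divisor on a resolution of $Z$, and put $v=\operatorname{ord}_E$. It suffices to prove that $v(\omega)\ge0$. Then $Z$ is normal by Theorem 2.4, and its singularities are canonical by definition.

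At most one of the functions $t-\lambda$, $\lambda\in\mathbb C$, vanishes along $E$. Let $\tau$ be this function if it exists, and put $\tau=t$ otherwise. Since $a_1a_2a_3$ is square-free, $v(a_1a_2a_3)\le v(\tau)$.

Put $p=\tau x_1x_2x_3x_4$ and $u_i=a_im_i$. These are non-zero regular functions on $Z$. The divisibility hypothesis implies $k_i\le N$, and so
$$k_1v(u_1)+k_2v(u_2)+k_3v(u_3)\le N\,v(p). \tag{2.1}$$

Because the exponent vectors are independent, each $u_i$ is a $\mathbb C$-linear combination of the four polynomials $x_j\,\partial f/\partial x_j$. Therefore $u_i\omega/p$ is a $\mathbb C$-linear combination of the forms
$$\frac{d\tau}{\tau}\wedge\bigwedge_{l\ne j}\frac{dx_l}{x_l}. \tag{2.2}$$
Each of these has at most a simple pole along $E$. To see this, write $\tau$ and the $x_l$ as units times powers of a local equation of $E$. Hence
$$v(\omega)+1\ge v(p)-v(u_i),\qquad i=1,2,3.$$
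Multiplying by $k_i$, adding, and using (2.1), we obtain
$$k\,\bigl(v(\omega)+1\bigr)\ge(k-N)\,v(p).$$

If $v(p)>0$, then the integer $v(\omega)$ exceeds $-1$, as required. If $v(p)=0$, then the forms (2.2) are regular along $E$, and $v(u_i)=0$ by (2.1). So again $v(\omega)\ge0$. ∎

## § 3. Proof of Theorem 1.1

Let $X$ be hyperelliptic. By Lemma 2.5, its general curve section is hyperelliptic, and $\varphi$ is a double cover of a threefold $Y\subset\mathbb P^{g+1}$ of degree $g-1$.

For $g=2$ and $g=3$, lifting the canonical ring of the curve gives $(H_2)$ and $(H_3)$. In the second case the quadratic relation changes only by multiples of $s_1,s_2$, so it still omits the variable of weight 2.

Let $g\ge4$. By Theorem 2.2, $Y$ is either a cone over the Veronese surface or the image of a scroll.

**Lemma 3.1.** *If $Y$ is a cone over the Veronese surface, then $X$ belongs to $(H_1)$.*

*Proof.* Here $Y=\mathbb P(1^3,2)$, with hyperplane class $\mathcal O(2)$, and $-K_X^3=8$. We can write
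$$\mathbb C(X)=\mathbb C(Y)\Bigl(\sqrt{f/x^{2e}}\Bigr),$$
where $x$ is a coordinate of weight 1 and $f$ is a square-free form of weighted degree $2e$. The branch divisor is $\{f=0\}$, so the Hurwitz formula gives $-2=-5+e$. Thus $f$ has degree 6.

The hypersurface $w^2=f$ in $\mathbb P(1^3,2,3)$ is normal, is finite over $Y$, and has function field $\mathbb C(X)$. Hence it is $X$. ∎

Now let $Y=\rho(U)$, where $U=\mathbb F(d_1,d_2,d_3)$ and $d=g-1\ge3$. Let $\pi\colon V\to U$ be the normalization of $U$ in $\mathbb C(X)$. Since $U$ is smooth, this is a double cover $w^2=f$ with reduced branch divisor $D=\{f=0\}$. There is a birational morphism $h\colon V\to X$ with $\varphi h=\rho\pi$.

**Lemma 3.2.** *We have $K_V=h^*K_X$ and $D\sim4M+(4-2d)L$. In particular, $V$ is a weak Fano threefold with anticanonical model $X$.*

*Proof* (compare [10, Lemma 3.6]). Since $X$ has canonical singularities, $K_V=h^*K_X+E$ with $E$ effective and $h$-exceptional. Applying $\pi_*$ gives $2K_U+D\sim-2M+\pi_*E$, that is,
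$$D\sim4M+(4-2d)L+\pi_*E.$$
Suppose that $E\ne0$. The divisor $\pi_*E$ is contracted by $\rho$. Hence $d_2=d_3=0$ and $\pi_*E=n\{x_1=0\}\sim n(M-dL)$ for some $n\ge1$.

For a monomial not divisible by $x_1^2$, the coefficient in $f$ then has degree at most
$$d+(4-2d)-nd\le4-2d<0.$$
So $x_1^2$ divides $f$, which is impossible because $D$ is reduced. ∎

**Lemma 3.3.** *The inequalities (1.1) hold.*

*Proof.* The numbers $\alpha$ and $\beta$ are the degrees of the coefficients of $x_1x_2^3$ and $x_1^3x_3$ in $f$. If $\alpha<0$, then $x_1^2$ divides $f$, which is impossible. If $\beta<0$, then $f$ does not involve $x_3$. A general fibre of $V\to\mathbb P^1$ is then a cone $w^2=f_4(x_1,x_2)$, although it must have canonical singularities. ∎

The conditions $d_1\ge d_2$ and $\alpha,\beta\ge0$ read
$$\max(d_2,\ 2d_2+d_3-4)\le d_1\le d_2-2d_3+4.$$
This interval is non-empty exactly when $d_3\le2$ and $d_2\le8-3d_3$. Discarding the triples with $d<3$ gives the table in Theorem 1.1. Its rows contain $31+12+1=44$ triples.

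It remains to show that every family occurs. General members of $(H_1)$, $(H_2)$, $(H_3)$ are smooth, with anticanonical sheaves $\mathcal O(2)$, $\mathcal O(1)$, $\mathcal O(1)$. In each case $|-K_X|$ is free and defines the double cover that forgets the last coordinate.

**Lemma 3.4.** *Every triple satisfying (1.1) occurs.*

*Proof.* Choose non-zero forms $a,b$ in $t_0,t_1$ of degrees $\alpha,\beta$ with square-free product. Let $\pi\colon V\to\mathbb F(d_1,d_2,d_3)$ be the double cover
$$w^2=a\,x_1x_2^3+b\,x_1^3x_3.$$
Its branch divisor lies in $|4M+(4-2d)L|$.

Setting $t_0=1$ or $t_1=1$ gives a hypersurface $Z\subset\mathbb C^5$. Its equation is irreducible, being linear in $x_3$ with coprime coefficients. The three exponent vectors are independent, and
$$(w^2)^9\,(x_1x_2^3)^6\,(x_1^3x_3)^4=w^{18}x_1^{18}x_2^{18}x_3^4,\qquad 9+6+4>18.$$
By Lemma 2.7, $Z$ is normal with canonical singularities. Each open set $\{x_i\ne0\}\subset Z$ is the product of $\mathbb C^*$ and an affine chart of $V$, and these charts cover $V$. Hence $V$ is normal with canonical Gorenstein singularities.

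The Hurwitz formula gives $-K_V\sim\pi^*M$, which is free and has cube $2d$. By Lemma 2.6, the anticanonical model $X$ is a Fano threefold with $|-K_X|$ free and $g=d+1$. Lemma 2.5 gives
$$h^0(-K_V)=g+2=d+3=h^0(M).$$
So the anticanonical morphism of $V$ factors through $\pi$, and $X$ is hyperelliptic. ∎

This completes the proof of Theorem 1.1.

## § 4. Proof of Theorem 1.2

Let $X\subset\mathbb P^{g+1}$ be trigonal, and let $C=X\cap\Pi$, where $\Pi$ is a general linear subspace of codimension 2. By Lemma 2.5, $C$ is a canonical curve whose ideal is not generated by quadrics. For $g=3$ and $g=4$, the same lemma and Theorem 2.3 give $(T_1)$ and $(T_2)$. From now on let $g\ge5$.

**Lemma 4.1.** *The threefold $X$ lies on an irreducible fourfold $Y$ of degree $g-2$.*

*Proof.* Let $Q$ be the common zero set of the quadrics containing $X$. By Lemma 2.5, every quadric in $\Pi$ containing $C$ extends to a quadric containing $X$. So for general $\Pi$, the set $Q\cap\Pi$ is an irreducible surface of degree $g-2$, by Theorem 2.3.

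Therefore $Q$ has a four-dimensional component $Y$, and $Y\cap\Pi=Q\cap\Pi$ for general $\Pi$. It follows that $\deg Y=g-2$. Also, $Y$ contains the general curve section of $X$, and hence contains $X$. ∎

By Theorem 2.2, $Y$ is the image of a smooth fourfold $U$ under the birational morphism $\rho$ given by the tautological class $M$. There are two cases:

(a) $U=\operatorname{Proj}(\mathcal O_{\mathbb P^2}(2)\oplus\mathcal O_{\mathbb P^2}^{\oplus2})$ and $g=6$;

(b) $U=\mathbb F(d_1,d_2,d_3,d_4)$ and $d=g-2\ge3$.

The morphism $\rho$ is an isomorphism over the complement of a linear space of dimension at most 2. Let $V\subset U$ be the strict transform of $X$. The induced morphism $h\colon V\to X$ is birational, and $h^*K_X\sim-M|_V$.

**Lemma 4.2.** *Suppose that $(K_U+V+M)|_V\sim-G$, where $G$ is an effective Cartier divisor on $V$. Then $G=0$, and $V$ is a weak Fano threefold with anticanonical image $X$.*

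*Proof.* Let $\nu\colon V'\to V$ be the normalization. Adjunction and Theorem 2.4 give
$$K_{V'}\sim\nu^*h^*K_X-\nu^*G-\Gamma.$$
Since $X$ has canonical singularities, we also have $K_{V'}=\nu^*h^*K_X+E$ with $E\ge0$. The effective divisor $E+\nu^*G+\Gamma$ on the projective variety $V'$ is therefore linearly equivalent to zero. So all three summands vanish.

Thus $G=0$, the threefold $V$ is normal, and $K_V=h^*K_X$. Hence $V$ is a weak Fano threefold, and $|-K_V|=h^*|-K_X|$. ∎

**Lemma 4.3.** *In case (a), $V\sim2M+F$. In case (b), $V\sim3M+(2-d)L$. In both cases $V$ is a weak Fano threefold with anticanonical image $X$.*

*Proof.* (a) We have $K_U\sim-3M-F$, $M^4=4$ and $M^3F=2$. The morphism $\rho$ contracts the divisor $B\cong\mathbb P^2\times\mathbb P^1$ of class $M-2F$ onto a line.

Since $VM^3=10$, we can write $V\sim nM+(5-2n)F$. Choose a line $\ell\subset\mathbb P^2\times\{\mathrm{pt}\}\subset B$ not contained in $V$. Then $V\ell=5-2n$ is non-negative and odd. So $n\le2$, and $V$ meets $B$. Now
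$$K_U+V+M\sim-(2-n)B.$$
Lemma 4.2 applies with $G=(2-n)B|_V$. It gives $n=2$ and the last assertion.

(b) Write $V\sim nM+bL$. Then $nd+b=VM^3=2d+2$, and therefore
$$K_U+V+M\sim(n-3)(M-dL).$$
As $X$ is normal, $h$ is an isomorphism over the complement of a subset of codimension at least 2, and $C$ avoids this subset. So $C$ is isomorphic to the intersection of $V$ with two general members of $|M|$. Adjunction gives
$$(K_U+V+2M)VM^2=2g-2=VM^3.$$
Consequently,
$$0=(K_U+V+M)VM^2=(n-3)(2d+2-nd).$$
The last factor is non-zero, because $d\ge3$ does not divide 2. Hence $n=3$ and $b=2-d$, and Lemma 4.2 applies with $G=0$. ∎

Case (a) is thus the family $(T_3)$.

**Lemma 4.4.** *In case (b), the inequalities (1.2) hold.*

*Proof.* A general fibre $S$ of $V\to\mathbb P^1$ is a normal cubic surface with canonical singularities. The numbers $\alpha,\beta,\gamma$ are the degrees of the coefficients of $x_2^3$, $x_1x_3^2$, $x_1^2x_4$ in the equation $f$ of $V$.

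If $\alpha<0$, then $x_1$ divides $f$, so $S$ contains a plane. If $\beta<0$, then $f\in(x_1,x_2)^2$, so $S$ is singular along a line. If $\gamma<0$, then $f$ does not involve $x_4$, so $S$ is a cone. All three are impossible. ∎

Put $e=d_2-d_3$. The condition $\beta\ge0$ says that $e+d_4\le2$, which gives the six rows of the table in Theorem 1.2. The conditions $d_1\ge d_2$ and $\alpha,\gamma\ge0$ read
$$\max(d_3+e,\ 2d_3+e-2)\le d_1\le d_3+2e+2-d_4.$$
This interval is non-empty exactly when $d_3\le4+e-d_4$. Discarding the quadruples with $d<3$ gives the table. Its rows contain $9+17+25+5+9+1=66$ quadruples.

Smooth quartics and smooth intersections of a quadric and a cubic realize $(T_1)$ and $(T_2)$. The last lemma deals with the other families.

**Lemma 4.5.** *The family $(T_3)$ occurs, and so does every quadruple with $d\ge3$ satisfying (1.2).*

*Proof.* For $(T_3)$, take $U$ as in (a), and let $V$ be a smooth member of the very ample system $|2M+F|$.

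For a quadruple, take $U$ as in (b). Choose non-zero forms $a,b,c$ in $t_0,t_1$ of degrees $\alpha,\beta,\gamma$ with square-free product. Define $V\in|3M+(2-d)L|$ by
$$a\,x_2^3+b\,x_1x_3^2+c\,x_1^2x_4=0.$$
After setting $t_0=1$ or $t_1=1$, the equation is irreducible, being linear in $x_4$ with coprime coefficients. The three exponent vectors are independent, and
$$(x_2^3)^4\,(x_1x_3^2)^6\,(x_1^2x_4)^3=x_1^{12}x_2^{12}x_3^{12}x_4^3,\qquad 4+6+3>12.$$
So Lemma 2.7 applies. Passing to the charts $x_i\ne0$ as in Lemma 3.4, we see that $V$ is normal with canonical Gorenstein singularities.

In both cases $-K_V\sim M|_V$ is free, and $\rho|_V$ is birational onto its image. By Lemma 2.6, the anticanonical model $X$ of $V$ is a Fano threefold with $|-K_X|$ free. Its degree $VM^3$ is $10$ in case (a) and $2d+2$ in case (b). By Lemma 2.5, $h^0(-K_V)$ is then $8$ or $d+4$ respectively, which equals $h^0(U,M)$.

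Neither $M-V$ nor $2M-V$ is linearly equivalent to an effective divisor. The first fact shows that the restriction $H^0(U,M)\to H^0(V,-K_V)$ is injective, hence bijective. So the anticanonical morphism of $X$ is birational onto $\rho(V)$, and it is an embedding by Lemma 2.5. The second fact shows that every quadric containing $\rho(V)$ contains the fourfold $\rho(U)$. Thus $X$ is not an intersection of quadrics, even as a set. ∎

This completes the proof of Theorem 1.2.
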